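\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\AT}{\operatorname{AT}}

\begin{document}
\title{Toroidal graphs without $6$-cycles are $4$-choosable\\ if and only if they are $4$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Wang, and Zhu conjectured that $K_5$ is the only obstruction to $4$-choosability among toroidal graphs without $6$-cycles.
Choi found an infinite family of further obstructions, and proved $4$-choosability when $K_5^-$ (the graph $K_5$ with an edge deleted) is forbidden as well.
We remove this extra hypothesis: on the torus and on the Klein bottle, a graph without $6$-cycles is $4$-choosable if and only if it contains neither $K_5$ nor a member of Choi's family.
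The same list governs the Alon--Tarsi number, and exactly one more family is needed for DP-coloring and weak degeneracy.
We also show that projective planar graphs with neither $K_5$ nor $6$-cycles are $4$-choosable, which answers a question of Kostochka.
For Euler genus $g$, we prove that a minimal obstruction other than $K_5$ has only $O(g)$ vertices outside of chains of copies of $K_5^-$, and that edge-width of order $\log g$ guarantees $4$-choosability.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and a graph \emph{contains} $H$ if it has a subgraph isomorphic to $H$.
A graph is \emph{$k$-choosable} if, whenever every vertex is given a list of $k$ colors, it has a proper coloring from these lists.
It is \emph{DP-$k$-colorable}~\cite{DP} if, whenever every edge $uv$ is also given a matching between the lists of $u$ and $v$, colors can be chosen from the lists so that the ends of no edge get matched colors.
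The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that the polynomial $P_G=\prod_{uv\in E(G)}(X_u-X_v)$, defined up to sign, has a nonzero term with all exponents less than $k$.
Every graph $G$ is $\AT(G)$-choosable~\cite{AT}.

Let $h$ assign a nonnegative integer to each vertex of $G$.
To \emph{delete} a vertex $u$ is to remove it and lower $h$ by $1$ at each of its neighbors.
If $w$ is a neighbor with $h(u)>h(w)$, we may instead delete $u$ \emph{saving} $w$, which leaves $h(w)$ unchanged.
Following Bernshteyn and Lee~\cite{BL}, $G$ is \emph{weakly $h$-degenerate} if all its vertices can be removed by these operations while $h$ stays nonnegative.
Such a graph can be colored, even in the DP sense, whenever each vertex $v$ has a list of at least $h(v)+1$ colors~\cite{BL}.

Every planar graph is $5$-choosable~\cite{Th} and some are not $4$-choosable~\cite{Vo}, but four colors are enough when there is no $6$-cycle~\cite{FJMS,WL}.
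On the torus, Cai, Wang, and Zhu~\cite{CWZ} showed that graphs without $6$-cycles are $5$-choosable, and they conjectured that only those containing $K_5$ need five colors.
Choi~\cite{Ch} refuted the conjecture, and proved that toroidal graphs with neither $K_5^-$ nor $6$-cycles are $4$-choosable.
The strongest earlier result that we know of is due to Chen and Wang~\cite{CW}: under Choi's hypotheses, the graph is weakly $3$-degenerate and has Alon--Tarsi number at most $4$.
Neither result applies to a graph containing $K_5^-$.
The following question of Kostochka is recorded in~\cite{Ch}.

\begin{question}\label{q}
Must a projective planar graph with no $K_5$ and no $6$-cycle be $4$-choosable?
\end{question}

A \emph{diamond} is $K_4$ with an edge deleted.
The two nonadjacent vertices of a diamond or of a $K_5^-$ are its \emph{tips}.
Take $s\ge2$ disjoint copies of $K_5^-$, the $i$th with tips $x_i$ and $z_i$.
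For each $i$ modulo $s$, either identify $z_i$ with $x_{i+1}$, or join them by an edge, called a \emph{link}.
The result is a \emph{necklace}.
Let $G_s$ be the necklace with exactly one link, and $N_s$ the necklace with none.
The graphs $G_s$ are Choi's counterexamples.
In a necklace with $\ell$ links, the cycles not inside one copy of $K_5^-$ have all lengths from $2s+\ell$ to $4s+\ell$.
So $G_s$ has no $6$-cycle exactly when $s\ge3$, and $N_s$ has none exactly when $s\geq4$.

Our main result says that the conjecture of Cai, Wang, and Zhu becomes true once Choi's examples are added to it.

\begin{theorem}\label{main}
For a graph $G$ without $6$-cycles that embeds in the torus or the Klein bottle, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $G$ is $4$-colorable;
\item $G$ is $4$-choosable;
\item $\AT(G)\le4$;
\item $G$ contains neither $K_5$ nor any $G_s$ with $s\ge3$.
\end{enumerate}
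\end{theorem}

\begin{theorem}\label{mainDP}
For a graph $G$ without $6$-cycles that embeds in the torus or the Klein bottle, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $G$ is DP-$4$-colorable;
\item $G$ is weakly $3$-degenerate;
\item $G$ contains no $K_5$, no $G_s$ with $s\ge3$, and no $N_s$ with $s\ge4$.
\end{enumerate}
\end{theorem}

Every $G_s$ and $N_s$ contains $K_5^-$, as does $K_5$, so these theorems include the coloring results of Choi and of Chen and Wang.
We also answer Question~\ref{q}.

\begin{theorem}\label{proj}
A projective planar graph with no $K_5$ and no $6$-cycle is weakly $3$-degenerate, and hence $4$-choosable.
\end{theorem}

The proof works on every surface.
A \emph{bead} of $G$ is a copy of $K_5^-$ whose three non-tip vertices have degree $4$ in $G$.
A vertex is \emph{threaded} if it is a non-tip vertex of a bead, or has degree $4$ and is a tip of a bead, or has degree $6$ and is a tip of two beads.
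Thus threaded vertices look like the vertices of a necklace.
Call a graph \emph{critical} if it lacks one of the five coloring properties in Theorems~\ref{main}$(i)$--$(iii)$ and~\ref{mainDP}$(i)$--$(ii)$, while all its proper induced subgraphs have that property.

\begin{theorem}\label{genus}
Let $g\ge 2$, and let $G\ne K_5$ be a critical graph without $6$-cycles and of Euler genus at most $g$.
Then all but at most $294(g-2)$ vertices of $G$ are threaded.
\end{theorem}

In particular, a graph of Euler genus at most $g$ with neither $K_5^-$ nor $6$-cycles is $4$-choosable as soon as its subgraphs on at most $294(g-2)$ vertices are.
Choi's theorem is contained in the case $g=2$.
The \emph{edge-width} of an embedded graph is the least length of a noncontractible cycle.

\begin{theorem}\label{width}
A graph without $6$-cycles that is embedded in a surface of Euler genus $g\ge1$ with edge-width at least $1200\ln(300g)$ is weakly $3$-degenerate, and hence $4$-choosable.
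\end{theorem}

All of these follow from one structural statement.
A \emph{light diamond} of $G$ is an induced diamond whose four vertices have degree $4$ in $G$.

\begin{theorem}\label{structure}
Let $G$ be a connected graph of minimum degree at least $4$ and Euler genus $g$, with no $6$-cycle, no $K_5$, and no light diamond.
Then $g\ge2$, and all but at most $294(g-2)$ vertices of $G$ are threaded.
If $g=2$, then $G$ is a necklace.
\end{theorem}

We use the same initial charges as~\cite{Ch,CW}, but we collect charge on groups of triangles.
These groups resemble the triangular blocks of Ghosh, Gy\H{o}ri, Martin, Paulos, and Xiao~\cite{GGMPX}, except that our triangles need not be faces.
Section~\ref{sec:lemmas} treats the reducible configurations and describes these groups.
Section~\ref{sec:dis} proves Theorem~\ref{structure} and derives the other theorems.
Section~\ref{sec:sharp} gives examples, which show in particular that Theorem~\ref{main} fails on every surface of Euler genus at least $4$.

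\section{Lemmas}\label{sec:lemmas}

We write $d(v)$ for the degree of a vertex and $d(f)$ for the length of the boundary walk of a face.
The terms $k$-vertex, $k^+$-vertex, $k$-face, and $k^+$-face have their usual meanings.

The first lemma is a special case of a result of Zhou, Zhu, and Zhu~\cite{ZZZ} on arc-weighted degeneracy; we give a direct proof.

\begin{lemma}\label{wdAT}
If $H$ is weakly $h$-degenerate, then $P_H$ has a nonzero term in which each $X_v$ has exponent at most $h(v)$.
\end{lemma}
\begin{proof}
Use induction, and let $u$ be the first vertex removed.
Setting $X_u=0$ in $P_H$ gives $\pm P_{H-u}\prod_{v\in N(u)}X_v$, which settles the case of a plain deletion.
If $u$ saves $w$, the same argument gives a term of $P_{H-uw}$ that obeys the bounds and does not involve $X_u$.
The terms of $P_{H-uw}$ that agree with it outside $\{u,w\}$ sum to $M\cdot Q(X_u,X_w)$, where $M$ is a monomial and $Q\neq0$ is homogeneous of degree at most $h(w)$.
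The corresponding terms of $P_H$ sum to $\pm M(X_u-X_w)Q$.
The one with the highest power of $X_u$ has $X_w$-exponent at most $h(w)$ and $X_u$-exponent at most $h(w)+1\le h(u)$.
\end{proof}

\begin{lemma}\label{reducible}
A critical graph $G$ is connected, has minimum degree at least $4$, has no light diamond, and is not a necklace with two or more links.
If it contains $K_5$, then $G=K_5$.
\end{lemma}
\begin{proof}
Connectedness is clear, and $K_5$ has none of the five properties.
For nonempty $S\subseteq V(G)$, put $h(v)=3-|N(v)\setminus S|$ for $v\in S$.
Suppose $G[S]$ is weakly $h$-degenerate.
We claim that each of the five properties passes from $G-S$ to $G$, so that $G$ is not critical.
A coloring of $G-S$ leaves at least $h(v)+1$ colors at each $v\in S$, so it extends.
For weak degeneracy, remove $G-S$ first and $S$ afterwards.
For the Alon--Tarsi number, the terms of $P_G$ of largest total degree in the variables of $S$ sum to $\pm P_{G-S}P_{G[S]}\prod_{v\in S}X_v^{3-h(v)}$, and Lemma~\ref{wdAT} applies.

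It remains to find $S$ in each case.
A vertex of degree at most $3$ will do.
In a light diamond with tips $p,q$ and other vertices $u,v$, we have $h(p)=h(q)=1$ and $h(u)=h(v)=2$.
Delete $u$ saving $p$, and then delete $q,v,p$.

In a necklace with at least two links, let $S$ be a component of the graph obtained by removing the links.
It is a chain of $t\ge1$ copies of $K_5^-$, with $h=2$ at the two end tips and $h=3$ elsewhere.
Let the first copy have end tip $x$, triangle $abc$, and second tip $z$.
Delete $a$ saving $x$.
If $t=1$, delete $z$.
If $t>1$, then now $h(z)=2$, and we remove the other $t-1$ copies, including $z$, by induction.
This leaves $h(b)=h(c)=1$ and $h(x)=2$, and we delete $b,c,x$.
\end{proof}

\begin{lemma}\label{NsAT}
$\AT(N_s)\le4$.
\end{lemma}
\begin{proof}
Use the names of the vertices as variables, and consider a $K_5^-$ with triangle $abc$ and tips $x,z$.
Put $\sigma=x+z$, $\pi=xz$, and $q(t)=t^2-\sigma t+\pi$.
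Up to sign, the polynomial of this $K_5^-$ is the determinant with rows $(t^2q(t),\,tq(t),\,q(t))$ for $t=a,b,c$.
Its coefficient of $a^3b^2c$ is therefore, up to sign,
\[
\det\begin{pmatrix}-\sigma&1&0\\ \pi&-\sigma&1\\0&\pi&-\sigma\end{pmatrix}=-(x^3+x^2z+xz^2+z^3).
\]
In $\prod_{i}(x_i^3+x_i^2x_{i+1}+x_ix_{i+1}^2+x_{i+1}^3)$, with indices modulo $s$, the monomial $\prod_i x_i^3$ arises exactly when the same summand is chosen from every factor.
Hence $\prod_i a_i^3b_i^2c_ix_i^3$ has coefficient $\pm4$ in $P_{N_s}$.
\end{proof}

Until Theorem~\ref{structure} is proved, $G$ is a graph satisfying its hypotheses.

An edge is \emph{free} if it lies in no triangle.
On the other edges, take the equivalence relation generated by lying in a common triangle.
The subgraph formed by an equivalence class is a \emph{cluster}.
For a vertex $v$ of a cluster $K$, let $d_K(v)\ge2$ be its degree in $K$, and call $v$ a \emph{page} of $K$ if $d_K(v)=2$.
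Two pages are nonadjacent unless $K$ is a triangle.
A \emph{book} consists of one or more triangles sharing one edge, its \emph{spine}.
Thus a diamond is a book, and any edge of a triangle can serve as its spine.

\begin{lemma}\label{clusters}
Every cluster $K$ is an induced subgraph and has a vertex $u$ adjacent to all its other vertices, such that $H=K-u$ is one of the following:
\begin{enumerate}[$(i)$]
\item a tree of diameter at most $3$;
\item a star with one edge added between two leaves;
\item a $4$-cycle, in which case $K$ is called a \emph{wheel};
\item a diamond, in which case $K=K_5^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u\in V(K)$ and a component $H$ of $G[N(u)]$ whose edges to $u$ lie in $K$, with $|V(H)|$ as large as possible.
The graph $K'$ induced by $u$ and $H$ lies in $K$.
If $K'\neq K$, there is a triangle $pqw$ with $pq\in E(K')$ and $w\notin V(K')$.
As $H$ is a component of $G[N(u)]$, both $p$ and $q$ are in $H$.

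The edge $pq$ is on no $4$-vertex path of $H$, since $u$ and $w$ would extend such a path to a $6$-cycle.
Hence every other vertex of $H$ is adjacent to $p$ or $q$, and one of $p$ and $q$, say $p$, is adjacent to all other vertices of $H$.
Now one component of $G[N(p)]$ contains $H-p$, $u$, and $w$, contrary to the choice of $H$.
So $K=K'$.

The connected graph $H$ has no $5$-vertex path.
If it has a $4$-cycle, then it has only four vertices, and $H\ne K_4$ gives $(iii)$ or $(iv)$.
If it has a triangle but no $4$-cycle, then all other vertices are leaves attached to the same vertex of the triangle, which gives $(ii)$.
Otherwise $(i)$ holds.
\end{proof}

In cases $(i)$ and $(ii)$, at most four vertices of $K$ are not pages.
It follows that every copy of $K_5^-$ in $G$ is a cluster.

An \emph{ear} of $K$ is a path that has no edge in $K$ and meets $V(K)$ exactly in its two distinct ends.

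\begin{lemma}\label{ears}
If an ear of $K$ has length at most $4$, then all its edges are free, and either
\begin{enumerate}[$(i)$]
\item $K$ is a book, and the ear has length $3$ and joins the ends of the spine; or
\item $K$ is a diamond, and the ear has length $2$ and joins the tips.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the ear have ends $s,t$ and length $\ell$, and let $u,H$ be as in Lemma~\ref{clusters}.
Then $K$ has no $s,t$-path of length $6-\ell$.
We have $\ell\ne1$ because $K$ is induced, and $\ell\neq4$ because any two vertices of $K$ have a common neighbor in $K$.

Let $\ell=3$.
If $u\notin\{s,t\}$, then neither $s$ nor $t$ has a neighbor in $H-\{s,t\}$, so $K$ is a triangle.
If $s=u$, then no $3$-vertex path of $H$ starts at $t$, so $H$ is a star with center $t$.
Either way $(i)$ holds.

Let $\ell=2$.
Then $s$ and $t$ are nonadjacent, as otherwise the ear would lie in $K$; so $s,t\in V(H)$.
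If they have distinct neighbors $s',t'$ in $H$, then $ss'ut't$ has length $4$.
So both are leaves of $H$ with the same neighbor $w$.
If $w$ has a third neighbor $w'$ in $H$, then $sww'ut$ has length $4$.
Thus $H$ is the path $swt$, and $(ii)$ holds.

A vertex outside $K$ cannot be adjacent to both ends of an edge of $K$.
So in both cases the internal vertices of the ear have no neighbors in $K$ except their neighbors on the ear.
A triangle on an edge of the ear would therefore have its third vertex outside $K$ and outside the ear.
This would give an ear of length $\ell+1$ with the same ends, which we have excluded.
\end{proof}

Fix a $2$-cell embedding of $G$ in a surface of Euler genus $g$; such an embedding exists~\cite{MT}.
A \emph{corner} at $v$ is a pair of edges that are consecutive around $v$, and $\angle uvw$ denotes the corner formed by $vu$ and $vw$.
As all degrees are at least $4$, each corner occurs exactly once among the boundary walks, and no boundary walk reverses along an edge.
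A corner is \emph{inner} if its edges are in the same cluster, \emph{free} if both are free, and \emph{mixed} otherwise.
Parts of the next proposition appear in~\cite{Ch} for the torus.

\begin{proposition}\label{faces}
The embedding has the following properties.
\begin{enumerate}[$(i)$]
\item Faces of length at most $5$ are bounded by cycles. At most two of the triangles in a $K_4$ are faces.
\item No $6$-face has a free edge. A $6$-face with a mixed corner at $v$ has boundary $vabvcd$, where $vab$ and $vcd$ are triangles in different clusters.
\item A $4$-face or $5$-face with a mixed corner is bounded by a path in a cluster $K$ and one ear of $K$ as in Lemma~\ref{ears}. It has exactly two mixed corners, at the ends of the ear, and at most two free corners.
\item The two sides of a free edge do not both belong to $4$-faces.
\end{enumerate}
\end{proposition}
\begin{proof}
A repeated vertex splits a boundary walk into two closed walks of length at least $3$.
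This gives the first part of $(i)$, and it gives $(ii)$ because $G$ has no $6$-cycle.
Any three triangles of a $K_4$ share a vertex, which would have degree $3$ if all three were faces.

In $(iii)$, the boundary has an edge in some cluster $K$ and an edge outside $K$, so it consists of edges of $K$ and at least one ear.
Two ears would both have length $2$.
They would then have the same ends and form the whole boundary, which is impossible.

For $(iv)$, let $uvab$ and $uvcd$ be $4$-faces on the two sides of a free edge $uv$.
Then $a\ne c$ and $b\ne d$ by the minimum degree, and $a\neq d$ and $b\ne c$ as $uv$ is free.
So $vabudc$ is a $6$-cycle.
\end{proof}

A page $p$ of $K$ is \emph{exempt} in $K$ if some $6$-face has a mixed corner at $p$ containing an edge of $K$.

\begin{lemma}\label{pages}
Let $p$ be a page of $K$, with neighbors $u$ and $v$ in $K$.
\begin{enumerate}[$(i)$]
\item If the triangle $puv$ is a face, then $p$ is not exempt.
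\item If $K$ is a triangle, then at most one of its vertices is exempt.
\item If $|V(K)|\ge5$, then some corner at $v$ containing $vp$ lies in a $6^+$-face. This is a $7^+$-face unless $p$ is exempt and the corner is $\angle pvu$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is exempt, then by Proposition~\ref{faces}$(ii)$ a $6$-face contains the walk $puvp$, with a mixed corner at each end.
So $\angle pvu$ is not in a $3$-face, proving $(i)$.
Also, the corner that precedes $\angle pvu$ at $u$ along this face is inner.
If $K$ is a triangle and $u$ were exempt too, that corner would be mixed.
This proves $(ii)$.

For $(iii)$, one of the two corners at $p$ containing $pv$ is mixed.
Follow its face along $pv$ to a corner at $v$.
Since $p$ is not an end of a spine and $K$ is not a diamond, this is a $6^+$-face by Proposition~\ref{faces}$(iii)$.
The last assertion follows from Proposition~\ref{faces}$(ii)$.
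\end{proof}

A vertex is \emph{enclosed} if all its edges lie in one cluster, and an enclosed $4$-vertex is a \emph{core} of that cluster.
A cluster with a core has at least five vertices, and a bead is a $K_5^-$ with three cores.
A $4$-face or $5$-face at a core has no mixed corner.
Indeed, otherwise the cluster would be a book by Proposition~\ref{faces}$(iii)$, and both ends of its spine would have mixed corners, so it would have no core.
Finally, a cluster is \emph{compact} if it has at most five vertices and is not a book.

\section{Discharging}\label{sec:dis}

Give each vertex $v$ the charge $d(v)-6$, each face $f$ the charge $2d(f)-6$, and each cluster the charge $0$.
By Euler's formula, the total is $6(g-2)$.
We move charge by the rules below, and write $\mu^*$ for the final charge.
Charge given to a corner at $v$ is received by $v$.
Rules (R1)--(R3) are applied first.

\begin{enumerate}[(R1)]
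\item A $6^+$-face divides its charge equally among its corners.
\item A $4$-face or $5$-face with no mixed corner divides its charge equally among its corners at cores, if it has any, and otherwise equally among all its corners.
\item A $4$-face with a mixed corner gives $\frac34$ to each mixed corner and $\frac14$ to each other corner.
A $5$-face with a mixed corner gives $\frac87$ to each mixed corner and $\frac45$ to each free corner.
\item A page $v$ of $K$ that is not exempt in $K$ sends $K$ the charge $\frac17$ if $d(v)=4$, and $\frac27$ if $d(v)\ge5$.
\item A $4$-vertex $v$ with $d_K(v)\ge3$ sends its entire charge, which may be negative, to $K$.
\item A $5^+$-vertex $v$ with $d_K(v)\ge3$ sends $K$ the charge $1$ if $K$ is compact, and $\frac17$ otherwise.
\end{enumerate}

A vertex in (R5) belongs to only one cluster, so that rule is unambiguous.
By Proposition~\ref{faces}$(iii)$, every face ends with nonnegative charge.
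A corner gets $1$ from a $6$-face, at least $\frac87$ from a $7^+$-face, and at least $\frac54$ from an $8^+$-face.
Moreover:
\begin{itemize}
\item a mixed corner gets at least $\frac87$, except that it gets $\frac34$ in a $4$-face and $1$ in a $6$-face;
\item a free corner gets at least $\frac45$, except that in a $4$-face it gets at least $\frac14$.
\end{itemize}

Suppose $v$ lies in $k\geq1$ clusters and is not enclosed.
Between two successive non-free edges around $v$ there are $r\ge0$ free edges and $r+1$ corners.
These corners form a \emph{gap}, unless $r=0$ and the corner is inner.
Note that $v$ has at least $k$ gaps.

\begin{claim}\label{gaps}
A gap with $r=0$ gets at least $1$, and at least $\frac87$ unless it is in a $6$-face.
A gap with $r\ge1$ gets at least $\frac{53}{28}$, and at least $\frac{16}7$ unless $r=1$ and one of its corners is in a $4$-face.
\end{claim}
\begin{proof}
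If $r=0$, the corner joins two clusters, so it is in a $6^+$-face by Proposition~\ref{faces}$(iii)$.
If $r\ge1$, then no corner of the gap is in a $6$-face, and no two consecutive ones are in $4$-faces.
For $r=1$, the gap gets at least $\frac34+\frac87=\frac{53}{28}$, and at least $2\cdot\frac87$ if there is no $4$-face.
For $r=2$, it gets at least $\frac34+\frac45+\frac34$ or $\frac87+\frac14+\frac87$.
For $r\ge3$, the first two corners get at least $\frac87+\frac14$ together, and so do the last two.
The totals for $r\ge2$ exceed $\frac{16}7$.
\end{proof}

\begin{claim}\label{vertices}
Every vertex $v$ has $\mu^*(v)\ge\max\{0,d(v)-6\}$.
If $v$ is not threaded and every cluster containing $v$ is a bead, then $\mu^*(v)\ge\frac1{10}$.
\end{claim}
\begin{proof}
If $v$ is in no cluster, any two consecutive corners at $v$ get at least $\frac14+\frac45$ together.
So $\mu^*(v)\ge d(v)-6+\frac{21}{40}d(v)\ge\frac1{10}$.
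If (R5) applies to $v$, then $\mu^*(v)=0$.

Let $v$ be an enclosed $5^+$-vertex.
Its cluster has at least six vertices, of which at most four are not pages, so $v$ is adjacent to two pages $p,p'$.
Consider the corners given by Lemma~\ref{pages}$(iii)$.
If they are distinct, $v$ receives at least $2$.
Otherwise both are $\angle pvp'$, which is in a $7^+$-face since $p$ and $p'$ are nonadjacent.
Thus $v$ receives at least $\frac87$ and sends $\frac17$.

In the remaining cases, $v$ is in $k\ge1$ clusters and is not enclosed, and we use Claim~\ref{gaps}.
If $d(v)\ge6$, then $v$ receives at least $k$ and sends at most $k$.

Let $d(v)=5$ and $k=1$.
If $v$ sends $1$, then its cluster is not a book, so no mixed corner at $v$ is in a $4$-face, and $\mu^*(v)\ge-1+\frac{16}7-1=\frac27$.
Otherwise $\mu^*(v)\ge-1+\frac{53}{28}-\frac27>0$.

Let $d(v)=5$ and $k=2$.
Then $v$ receives at least $2$, so we may assume it sends more than $1$.
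This means that $v$ has three edges in one cluster, is a non-exempt page of the other, and sends $\frac97$.
No mixed corner at $v$ is then in a $6$-face, so $\mu^*(v)\ge-1+\frac{16}7-\frac97=0$.

Let $d(v)=4$, so that $v$ is a page of each of its clusters.
If $k=1$, then $v$ has two free edges, receives at least $\frac{16}7$, and sends at most $\frac17$.
If $k=2$ and a mixed corner at $v$ is in a $6$-face, then $v$ receives at least $2$ and is exempt in both clusters.
Otherwise $v$ receives at least $\frac{16}7$ and sends $\frac27$.

Finally, suppose $v$ is not threaded, and lies in $k\ge1$ clusters, all of them beads.
Then $v$ is a tip of each, and $d(v)\ge5$.
If $d(v)=5$, we found $\mu^*(v)\ge\frac27$.
If $d(v)=6$, then $k=1$ and $\mu^*(v)\ge\frac{53}{28}-1$.
If $d(v)\ge7$, then $\mu^*(v)\ge1$.
\end{proof}

\begin{claim}\label{noncore}
If $d_K(v)\ge3$ and $v$ is not a core, then $v$ sends at least $\frac17$ to $K$.
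If $K$ is compact, then $v$ sends at least $\frac27$, and it sends $1$ when $d(v)\ge5$.
\end{claim}
\begin{proof}
By (R6), we may assume $d(v)=4$, so $v$ has one gap, with $r=1$.
If neither of its corners is in a $4$-face, then $v$ sends at least $-2+\frac{16}7=\frac27$.
Otherwise, by Proposition~\ref{faces}$(iii)$, $K$ is a diamond whose spine is next to the free edge at $v$.
So $\angle pvq$ is a corner, where $p,q$ are the tips.
It is not in a $3$-face.
It is not in a $5$-face either, as such a face would have a mixed corner and would meet $K$ in a path of length $2$ between the ends of the spine or a path of length $3$ between the tips.
Since $K$ has no core, $\angle pvq$ gets at least $\frac14$.
Thus $v$ sends at least $-2+\frac{53}{28}+\frac14=\frac17$.
\end{proof}

Let $t(v)$ be the number of $3$-faces at $v$.

\begin{claim}\label{core}
Let $v$ be a core of a cluster $K$ with at most two cores.
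Then $v$ sends at least $2-t(v)$ to $K$, and at least $2-t(v)+\frac17$ if some $3$-face at $v$ contains a page of $K$.
\end{claim}
\begin{proof}
By (R1) and (R2), each of the $4-t(v)$ corners at $v$ outside $3$-faces gets at least $1$.
Under the extra assumption, one of them is in a $7^+$-face by Lemma~\ref{pages}$(i)$ and $(iii)$.
\end{proof}

\begin{claim}\label{nonbead}
Each cluster $K$ that is not a bead has $\mu^*(K)\ge\frac17$.
\end{claim}
\begin{proof}
Only cores can send negative charge.
If $K$ is a triangle, use Lemma~\ref{pages}$(ii)$.
If $K$ is any other cluster without a core, apply Claim~\ref{noncore} to a vertex adjacent to all others.
So let $K$ have a core, and let $u,H$ be as in Lemma~\ref{clusters}.
In each case below $K$ has at most two cores, and we use Claims~\ref{noncore} and~\ref{core}.

\emph{Case 1: $H$ is a tree other than the $4$-vertex path.}
A core is either a vertex of degree $3$ in $H$, or is $u$ with $H=K_{1,3}$.
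So the neighborhood of a core $v$ induces a $K_{1,3}$, at least two of whose leaves are pages.
All triangles at $v$ share an edge, so $t(v)\le2$, and if $t(v)=2$ then a $3$-face at $v$ contains a page.
Hence every core sends at least $\frac17$.

In all other cases $K$ is compact.

\emph{Case 2: $H$ is a path $u_1u_2u_3u_4$.}
The only core is $u$, and $u_2,u_3$ each send at least $\frac27$.
This suffices if $t(u)\le2$.
If $t(u)=3$, then $u$ sends at least $-\frac67$, and the pages $u_1,u_4$ are not exempt, so each sends at least $\frac17$.
These bounds sum to $0$.
As $\{u,u_1,u_2,u_3\}$ is not a light diamond, one of $u_1,u_2,u_3$ is a $5^+$-vertex, and it sends at least $\frac17$ more than we counted.

\emph{Case 3: $H$ is a star with an added edge.}
As $K$ has a core, it consists of a $K_4$ on $\{u,v,r,s\}$ and one page $p$ adjacent to $u$ and $v$.
By symmetry, let $u$ be a core.
Each of $r,s$ sends at least $\frac27$, and at most two triangles of the $K_4$ are faces.
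If $puv$ is not a face, no vertex sends negative charge and we are done.
So let $puv$ be a face; then $p$ sends at least $\frac17$.
If $v$ is not a core, then it sends $1$, while $u$ sends at least $-\frac67$.
If $v$ is a core, then $t(u)+t(v)\le5$, because at most one face in the $K_4$ contains $uv$.
So $u$ and $v$ send at least $-\frac57$ together.
One of $p,r$ is a $5^+$-vertex, since $\{u,v,p,r\}$ is not a light diamond.
Thus $p,r,s$ send at least $\frac67$ together.

\emph{Case 4: $K$ is a wheel.}
Any three vertices of $H$ induce a diamond with the core $u$, so $H$ has two $5^+$-vertices.
Hence $\mu^*(K)\ge-2+2\cdot1+2\cdot\frac27$.

\emph{Case 5: $K=K_5^-$, with triangle $abc$ and tips $x,z$.}
If there is one core, then again $\mu^*(K)\ge-2+2\cdot1+2\cdot\frac27$.
Otherwise let $b,c$ be the cores, so that $a$ sends $1$.
Every triangle of $K$ lies in one of two copies of $K_4$, so at most four are faces, and at most two of those contain $bc$.
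Thus $t(b)+t(c)\le6$.
One tip is a $5^+$-vertex, since $\{x,z,b,c\}$ is not a light diamond.
So $\mu^*(K)\ge-2+1+1+\frac27$.
\end{proof}

\begin{claim}\label{bead}
Each bead $K$ has $\mu^*(K)\ge0$.
\end{claim}
\begin{proof}
Let $a,b,c$ be the cores and $x,z$ the tips.
As $\{x,z,a,b\}$ is not a light diamond, we may assume $d(z)\ge5$.
So $z$ sends $1$, and $x$ sends at least $\frac27$.

Let $\alpha$ be the number of $3$-faces of $K$ containing a tip, and $\beta$ the number of $4$-faces containing all of $a,b,c$.
Let $\gamma=1$ if $abc$ is a face, and $\gamma=0$ otherwise.
The twelve corners at cores get at least $1$ each, except that those in $3$-faces get $0$ and those in the $\beta$ faces get $\frac23$.
So the cores send at least $6-(2\alpha+\beta+3\gamma)$ in total.
A tip has at most two inner corners, so $\alpha+\beta\le4$.
If $\gamma=1$, then $\alpha\le2$ by Proposition~\ref{faces}$(i)$, and $\beta=0$ since such a $4$-face would share a corner with $abc$.
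Hence, unless $\alpha=4$, we have $2\alpha+\beta+3\gamma\le7$ and $\mu^*(K)\ge-1+1+\frac27$.

Now let $\alpha=4$.
Each tip has two inner corners, both in $3$-faces, and exactly four corners at cores are outside $3$-faces.
Following the faces of these four corners in both directions until we reach tips, we obtain subwalks of boundary walks, which we call \emph{passes}.
At each tip, exactly two sides of edges of $K$ are outside $3$-faces.
So there are exactly two passes, and each has a mixed corner at both ends.
They lie in $6^+$-faces, as $K$ is not a book.
If $d(x)\ge5$, it follows that $\mu^*(K)\ge-6+4+1+1=0$.

So let $d(x)=4$, and let $xy$ be the free edge at $x$.
We claim that a pass that has $j$ corners at cores and has $x$ as an end lies in a face of length at least $j+6$.
The pass has $j+1$ edges.
Its face continues along $xy$; follow it until it first returns to $V(K)$.
If it returns at a vertex other than $x$, then this walk contains an ear, so it has length at least $5$ by Lemma~\ref{ears}.
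If it returns at $x$, then it uses $xy$ twice, with a closed walk of length at least $3$ in between.
This proves the claim.

Suppose one pass has both ends at $x$, so the other has both ends at $z$.
Each then has at least two, and so exactly two, corners at cores.
The first lies in an $8^+$-face, which also contains both mixed corners at $x$.
Summing over the cores, $x$, and $z$ gives
\[
\mu^*(K)\ge\left(-6+2\cdot\tfrac54+2\right)+\left(-2+2\cdot\tfrac54\right)+1=0.
\]
Otherwise both passes join $x$ to $z$.
Both lie in $7^+$-faces, and one has $j\geq2$ and lies in an $8^+$-face.
Then
\[
\mu^*(K)\ge\left(-6+2\cdot\tfrac54+2\cdot\tfrac87\right)+\left(-2+\tfrac54+\tfrac87\right)+1>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
All final charges are nonnegative and their sum is $6(g-2)$, so $g\ge2$.
Let $A$ and $B$ be the total final charges of the vertices and of the clusters, respectively.
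Each vertex that is not threaded is of one of three kinds.
\begin{itemize}
\item It lies in no cluster other than beads. By Claim~\ref{vertices}, there are at most $10A$ such vertices.
\item It lies in a non-bead cluster with at most seven vertices. By Claim~\ref{nonbead}, there are at most $49B$ such vertices.
\item It lies in a cluster with at least eight vertices, and so in the closed neighborhood of a $7^+$-vertex $u$. As $d(u)+1\le8(d(u)-6)\le8\mu^*(u)$, there are at most $8A$ such vertices.
\end{itemize}
The total is at most $49(A+B)\le294(g-2)$.

If $g=2$, then every vertex is threaded.
Beads are clusters, so they are edge-disjoint and can share only tips.
Each tip either belongs to exactly two beads and has no further edges, or is a $4$-vertex with exactly one edge outside its bead.
The other end of such an edge is a tip of the same kind, and it is in a different bead because $G$ has no $K_5$.
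Since $G$ is connected, it is a necklace.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}--\ref{genus}]
By Lemma~\ref{reducible}, a critical graph other than $K_5$ that has no $6$-cycle satisfies the hypotheses of Theorem~\ref{structure}.
This proves Theorem~\ref{genus}.
It also shows that such a graph is not projective planar.
A graph that lacks one of the five properties has an induced subgraph that is critical for that property, so Theorem~\ref{proj} follows.

If such a critical graph has Euler genus $2$, then it is a necklace, with at most one link by Lemma~\ref{reducible}.
So it is $G_s$ with $s\ge3$ or $N_s$ with $s\ge4$.
This gives $(iii)\Rightarrow(ii)$ in Theorem~\ref{mainDP}.
Together with Lemma~\ref{NsAT}, it gives $(iv)\Rightarrow(iii)$ in Theorem~\ref{main}.
The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ in Theorem~\ref{main} and $(ii)\Rightarrow(i)$ in Theorem~\ref{mainDP} hold for all graphs.
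The two remaining implications follow from Proposition~\ref{necklaces} below.
\end{proof}

For Theorem~\ref{width} we show that balls grow exponentially, an idea taken from Postle and Thomas~\cite{PT}.
We use three standard facts about surfaces; see~\cite{MT}.
First, identifying one vertex of a graph with one vertex of another gives a graph of Euler genus at most the sum of their Euler genera.
Second, a connected embedded graph whose cycles are all contractible lies in a disk.
Third, if the edge-width exceeds $2r+1$, then all cycles within a ball of radius $r$ are contractible.

\begin{proof}[Proof of Theorem~\ref{width}]
Suppose not.
Passing to a subgraph, let $G$ be a critical counterexample.
As the edge-width exceeds $5$, every connected $5$-vertex subgraph lies in a disk.
So $G$ has no $K_5$, and Theorem~\ref{structure} applies to $G$.
In particular, $G$ is not planar.

Let $P$ be a connected planar induced subgraph of $G$ with at least two vertices.
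Let $S\subseteq V(P)$ be a nonempty set containing every vertex of $P$ that has a neighbor outside $P$.
Form $P'$ by attaching a new copy of the toroidal graph $N_4$ at each $v\in S$, identifying $v$ with a tip.
Vertices of $S$ have degree at least $7$ in $P'$, and the other vertices of $P$ have the same degree as in $G$.
So $P'$ satisfies the hypotheses of Theorem~\ref{structure}, and its Euler genus is at most $2|S|$.
Hence
\begin{equation}\label{iso}
\text{at most $588(|S|-1)$ vertices of $P'$ are not threaded.}
\end{equation}

Suppose $G$ has a bead with cores $a,b,c$.
The bead lies in a disk, so one of its tips $x$ is inside a disk bounded by $abc$, and the other tip is outside.
Let $P$ be induced by the vertices inside this disk, and let $S=\{x\}$.
Then $x$ is not threaded in $P'$, contradicting~\eqref{iso}.
So $G$ has no bead, and therefore $|V(G)|<294g$.

Fix a vertex, let $B_i$ be the ball of radius $i$ around it, and let $r=\lceil588\ln(294g)\rceil$.
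The edge-width exceeds $2r+1$.
For $1\le i\le r$, the graph $P=G[B_i]$ is planar, so $P\neq G$ and $S=B_i\setminus B_{i-1}$ is nonempty.
A bead of $P'$ inside $P$ would be a bead of $G$, so no vertex of $P$ is threaded in $P'$.
By~\eqref{iso}, $|B_i|\le588(|B_i|-|B_{i-1}|)$.
Thus $|B_r|\ge(588/587)^r\ge e^{r/588}\ge294g$, a contradiction.
\end{proof}

\section{Sharpness Examples}\label{sec:sharp}

We first check that the graphs listed in Theorems~\ref{main} and~\ref{mainDP} are obstructions, and that they occur on both surfaces.
The coloring statement for $G_s$ and its toroidal embedding are due to Choi~\cite{Ch}.

\begin{proposition}\label{necklaces}
Every necklace embeds in the torus and in the Klein bottle.
The graph $G_s$ is not $4$-colorable, and $N_s$ is not DP-$4$-colorable.
\end{proposition}
\begin{proof}
On either surface, draw the $s$ triangles of non-tip vertices as parallel closed curves that cut the surface into $s$ annuli.
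In each annulus draw a shared tip, or two tips and their link, together with the edges to the two boundary triangles.

In a $4$-coloring of $K_5^-$, both tips get the color missing from the triangle.
So in $G_s$ the ends of the link would get the same color.

In $N_s$, give every vertex the list $\mathbb Z_4$.
On the three edges from $x_1$ to the first triangle, match color $i$ at $x_1$ with color $i+1$ at the other end.
Use the identity matching on all other edges.
The first copy of $K_5^-$ forces the color of $z_1$ to be one more than that of $x_1$, while the other copies force these colors to be equal.
\end{proof}

Next we show that the list of obstructions must grow with the genus.

\begin{theorem}\label{four}
There is a graph that embeds in every surface of Euler genus at least $4$, is not $4$-colorable, and contains no $6$-cycle, no $K_5$, and no $G_s$.
\end{theorem}
\begin{proof}
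Delete the edges $v_1v_2$ and $v_3v_4$ from a $K_5$ on $v_1,\dots,v_5$, leaving a wheel.
For $i\in\{1,3\}$, add a chain of three copies of $K_5^-$, with consecutive copies sharing a tip.
Identify its first tip with $v_i$, and join its last tip to $v_{i+1}$.
In a $4$-coloring, the last tip would have the color of $v_i$, so we would obtain a $4$-coloring of $K_5$.

A cycle either lies in the wheel or in one copy of $K_5^-$, and so has length at most $5$, or it runs through a whole chain and has length more than $7$.
The only copies of $K_5^-$ are the six that we added.
The two chains are disjoint, and tips in the same chain are nonadjacent, so there is no $K_5$ and no $G_s$.
Finally, draw the wheel on the sphere and run each chain along its own handle, as in Proposition~\ref{necklaces}.
Either handle may be twisted, so the graph embeds in both surfaces of Euler genus $4$, and hence in all surfaces of larger Euler genus.
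\end{proof}

The bounds in Theorems~\ref{genus} and~\ref{width} have the right order, though we have not tried to optimize the constants.
Erd\H{o}s~\cite{Er} proved that there are $n$-vertex graphs that are not $4$-colorable and have girth $\Omega(\log n)$.
Their Euler genus is less than $n^2$, so edge-width of order $\log g$ is necessary.
Repeated Haj\'os joins of a fixed $5$-critical graph of girth at least $7$ give $5$-critical graphs of girth at least $7$ with $n$ vertices and $O(n)$ edges.
These have Euler genus $O(n)$ and no threaded vertex, so the linear bound is also necessary.

Theorems~\ref{main} and~\ref{four} decide, for every surface but one, whether $K_5$ and the graphs $G_s$ are the only obstructions.
We have not settled that last case.

\begin{question}
Does Theorem~\ref{main} hold on the nonorientable surface of Euler genus $3$?
\end{question}

\begin{thebibliography}{99}

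\bibitem{AT}
N.~Alon and M.~Tarsi.
\newblock Colorings and orientations of graphs.
\newblock {\em Combinatorica}, 12:125--134, 1992.

\bibitem{BL}
A.~Bernshteyn and E.~Lee.
\newblock Weak degeneracy of graphs.
\newblock {\em J. Graph Theory}, 103:607--634, 2023.

\bibitem{CWZ}
L.~Cai, W.~Wang, and X.~Zhu.
\newblock Choosability of toroidal graphs without short cycles.
\newblock {\em J. Graph Theory}, 65:1--15, 2010.

\bibitem{CW}
P.~Chen and T.~Wang.
\newblock Toroidal graphs without $K_5^-$ and 6-cycles.
\newblock arXiv:2502.17133, 2025.

\bibitem{Ch}
I.~Choi.
\newblock Toroidal graphs containing neither $K_5^-$ nor 6-cycles are 4-choosable.
\newblock {\em J. Graph Theory}, 85:172--186, 2017. arXiv:1307.3293.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and L.~Postle.
\newblock Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\newblock {\em J. Combin. Theory Ser. B}, 129:38--54, 2018.

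\bibitem{Er}
P.~Erd\H{o}s.
\newblock On circuits and subgraphs of chromatic graphs.
\newblock {\em Mathematika}, 9:170--175, 1962.

\bibitem{FJMS}
G.~Fijav\v{z}, M.~Juvan, B.~Mohar, and R.~\v{S}krekovski.
\newblock Planar graphs without cycles of specific lengths.
\newblock {\em European J. Combin.}, 23:377--388, 2002.

\bibitem{GGMPX}
D.~Ghosh, E.~Gy\H{o}ri, R.~R. Martin, A.~Paulos, and C.~Xiao.
\newblock Planar Tur\'an number of the 6-cycle.
\newblock {\em SIAM J. Discrete Math.}, 36:2028--2050, 2022.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
\newblock {\em Graphs on Surfaces}.
\newblock Johns Hopkins University Press, 2001.

\bibitem{PT}
L.~Postle and R.~Thomas.
\newblock Hyperbolic families and coloring graphs on surfaces.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 5:167--221, 2018.

\bibitem{Th}
C.~Thomassen.
\newblock Every planar graph is 5-choosable.
\newblock {\em J. Combin. Theory Ser. B}, 62:180--181, 1994.

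\bibitem{Vo}
M.~Voigt.
\newblock List colourings of planar graphs.
\newblock {\em Discrete Math.}, 120:215--219, 1993.

\bibitem{WL}
W.~Wang and K.-W. Lih.
\newblock The 4-choosability of planar graphs without 6-cycles.
\newblock {\em Australas. J. Combin.}, 24:157--164, 2001.

\bibitem{ZZZ}
H.~Zhou, J.~Zhu, and X.~Zhu.
\newblock Arc-weighted acyclic orientation of graphs.
\newblock arXiv:2308.15853.

\end{thebibliography}

\end{document}
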